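\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}
\title[Strong conciseness of coprime commutators]
{A short proof of the strong conciseness of coprime commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coprime commutators, conciseness, profinite groups, pronilpotent residual}
\subjclass{20E18; 20F12.}

\begin{abstract}
Detomi, Morigi and Shumyatsky proved that a profinite group is finite-by-pronilpotent
precisely when it has fewer than $2^{\aleph_0}$ commutators of elements of coprime
orders. We give a short direct proof. Besides basic properties of profinite groups,
it uses only Schur's theorem on central-by-finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Following Detomi, Klopsch and Shumyatsky \cite{DKS}, call a group-word strongly
concise if its values generate a finite subgroup in every profinite group where
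there are fewer than $2^{\aleph_0}$ of them. The same definition makes sense for
other naturally defined sets of elements.

One such set consists of the coprime commutators of a profinite group $G$, that is,
the elements $[x,y]$ for which no prime divides both the order of $x$ and the order
of $y$. They generate $\gamma_\infty(G)$, the smallest normal subgroup of $G$ with
pronilpotent quotient. Their strong conciseness is the main result of Detomi, Morigi
and Shumyatsky in \cite{DMS}, and our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Let $G$ be a profinite group. Then $G$ has fewer than $2^{\aleph_0}$ coprime
commutators if and only if it is finite-by-pronilpotent.
\end{theorem}

The case of finitely many coprime commutators follows from earlier work of Acciarri,
Shumyatsky and Thillaisundaram \cite{AST}. The theorem was later extended to coprime
commutators of higher order by de las Heras, Pintonello and Shumyatsky \cite{HPS},
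and applied to coverings by procyclic subgroups in \cite{AS}.

The proof in \cite{DMS} begins with coprime actions on pronilpotent groups and then
treats metapronilpotent groups by means of Hall subgroups and system normalizers.
A study of minimal normal subgroups shows that the Fitting subgroup is open, and the
proof ends with an induction on its index, in which nonabelian simple quotients need
a separate argument. The paper \cite{HPS} builds on the lemmas of \cite{DMS} for the
metapronilpotent case.

None of these steps is needed here. We work with the closed set of all
$\pi$-elements of $G$, rather than with pro-$\pi$ subgroups. An observation on cosets
(Lemma \ref{coset}) makes this possible, and yields an open normal subgroup whose
$\pi$-elements commute with all $\pi'$-elements of $G$. Since $\pi$ is an arbitrary
set of primes, it follows easily that one open subgroup serves for all primes at
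once. Schur's theorem then completes the proof.

Two ingredients have clear precedents. The method of making a commutator map constant
on a product of cosets, passing from cosets to subgroups, and then treating finitely
many coset representatives comes from \cite[Section 3]{DKS}. It was adapted to coprime
commutators with entries in pronilpotent subgroups in \cite{HPS}. Our last step is a
profinite analogue of the extension of Baer's theorem which says that a group with
hypercentre of finite index is finite-by-hypercentral \cite{FGMS,KOS}; we prove what
we need directly.

\section{Preliminaries}

Subgroups of profinite groups are understood to be closed, and generation is
topological; see \cite{RZ} for the basic theory. We write $x^y=y^{-1}xy$ and
$[x,y]=x^{-1}y^{-1}xy$.

Let $G$ be a profinite group, $\pi$ a set of primes and $\pi'$ its complement. An
element of $G$ is a $\pi$-element if its image in every finite continuous quotient
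has order divisible only by primes in $\pi$. Thus the $\pi$-elements form a closed
set, invariant under conjugation. A procyclic group is the Cartesian product of its
Sylow subgroups, so each $g\in G$ factors as $g=g_{\pi'}g_\pi$, with a $\pi'$-element
$g_{\pi'}$ and a $\pi$-element $g_\pi$ of $\langle g\rangle$.

For $H\le G$, let $O^\pi(H)$ be the subgroup generated by the $\pi'$-elements of $H$.
The quotient $H/O^\pi(H)$ is a pro-$\pi$ group. If $H$ is normal in $G$, then so are
$O^\pi(H)$ and its centralizer.

The first lemma is \cite[Proposition 2.1]{DKS}. We recall its proof.

\begin{lemma}\label{constant}
Let $f\colon T\to T_1$ be a continuous map between nonempty profinite spaces. If
$|f(T)|<2^{\aleph_0}$, then $f$ is constant on some nonempty open set.
\end{lemma}

\begin{proof}
Otherwise every nonempty clopen subset of $T$ splits into two nonempty clopen sets
with disjoint images, because distinct points of $T_1$ are separated by a clopen set.
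Repeated splitting gives an infinite binary tree of clopen sets. By compactness each
of its $2^{\aleph_0}$ branches has nonempty intersection, and points from different
branches have different images. This is a contradiction.
\end{proof}

The second is Schur's theorem, which holds for abstract groups.

\begin{lemma}\cite[10.1.4]{Rob}\label{schur}
If the centre of a group $H$ has finite index $n$, then the commutator subgroup $H'$
is finite and its exponent divides $n$.
\end{lemma}

The next lemma allows us to pass from a coset to a subgroup, even though a product of
$\pi$-elements need not be a $\pi$-element.

\begin{lemma}\label{coset}
Let $G$ be a profinite group with a normal subgroup $N$, a subgroup $C$ and a
$\pi$-element $a$. If $Ca$ contains all $\pi$-elements of $Na$, then $C$ contains all
$\pi$-elements of $N$.
\end{lemma}

\begin{proof}
Let $L=[N,a^{-1}]$, the subgroup generated by the elements $[v,a^{-1}]=a^va^{-1}$ with
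$v\in N$. It is contained in $N$ and normal in $N\langle a\rangle$. Each $a^v$ is a
$\pi$-element of $Na$, so $L\le C$.

Let $u$ be a $\pi$-element of $N$. As $u$ and $a$ commute modulo $L$, the image of $ua$
in $N\langle a\rangle/L$ is a $\pi$-element. Hence $(ua)_{\pi'}\in L$. It follows that
$(ua)_\pi$ lies in $Na$, and therefore in $Ca$. Thus $ua=(ua)_{\pi'}(ua)_\pi\in Ca$,
which means that $u\in C$.
\end{proof}

\section{Coprime commutators}

In the three lemmas of this section, $G$ is a profinite group with fewer than
$2^{\aleph_0}$ coprime commutators.

\begin{lemma}\label{local}
Let $\pi$ be a set of primes and $Z$ a nonempty closed set of $\pi'$-elements of $G$.
There exist $b\in Z$ and an open normal subgroup $N$ of $G$ such that $O^{\pi'}(N)$
centralizes $Z\cap Nb$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $\pi$-elements of $G$. The values of the map $(x,y)\mapsto[x,y]$
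on $X\times Z$ are coprime commutators. By Lemma \ref{constant}, this map is constant
on $(X\cap Na)\times(Z\cap Nb)$ for some $a\in X$, $b\in Z$ and some open normal
subgroup $N$.

Fix $y\in Z\cap Nb$. For every $x\in X\cap Na$ we have $[x,y]=[a,y]$. Equivalently
$y^x=y^a$, that is, $x\in C_G(y)a$. Lemma \ref{coset} now gives
$O^{\pi'}(N)\le C_G(y)$.
\end{proof}

\begin{lemma}\label{oneset}
For each set of primes $\pi$ there is an open normal subgroup $M_\pi$ of $G$ whose
$\pi$-elements commute with all $\pi'$-elements of $G$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $\pi'$-elements of $G$, and take $b$ and $N$ from Lemma
\ref{local} with $Z=Y$. The subgroup $C=C_G(O^{\pi'}(N))$ contains all $\pi'$-elements
of $Nb$; in particular $C=Cb$. By Lemma \ref{coset}, applied to $\pi'$, we have
$O^\pi(N)\le C$.

Choose $y_1,\dots,y_r\in Y$ such that $Y\subseteq Ny_1\cup\dots\cup Ny_r$. Lemma
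\ref{local} with $Z=\{y_i\}$ provides an open normal subgroup $N_i$ such that
$O^{\pi'}(N_i)$ centralizes $y_i$. Put
$$M_\pi=N\cap N_1\cap\dots\cap N_r,\qquad D=C_G(O^{\pi'}(M_\pi)).$$
Then $D$ is a normal subgroup containing $O^\pi(N)$ and all the $y_i$. So $ND/D$ is a
pro-$\pi$ group containing the image of $Y$. That image consists of $\pi'$-elements,
whence $Y\subseteq D$.
\end{proof}

\begin{lemma}\label{allprimes}
There is an open normal subgroup $N$ of $G$ such that, for every prime $p$, the
$p$-elements of $N$ commute with all $p'$-elements of $G$.
\end{lemma}

\begin{proof}
Form a graph on the set of primes by joining distinct primes $p$ and $q$ whenever some
$p$-element of $G$ fails to commute with some $q$-element. Let $\pi$ be any set of
primes. If $p\in\pi$ is joined to $q\in\pi'$, then by Lemma \ref{oneset} some
$p$-element lies outside $M_\pi$, and so $p$ divides $|G:M_\pi|$. Likewise $q$ divides
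$|G:M_{\pi'}|$. Hence only finitely many edges join $\pi$ to $\pi'$.

Taking $\pi=\{p\}$, we see that each prime lies on finitely many edges. If there were
infinitely many edges, we could therefore choose infinitely many pairwise disjoint
ones, and a set $\pi$ consisting of one end of each would contradict the previous
paragraph. So the set $S$ of primes lying on an edge is finite.

Let $N=\bigcap_{p\in S}M_{\{p\}}$, with $N=G$ if $S$ is empty. For $p\in S$ the
assertion holds by Lemma \ref{oneset}. For $p\notin S$, a $p$-element commutes with
all $q$-elements for all primes $q\ne p$, and hence with all $p'$-elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has a finite normal subgroup with pronilpotent quotient, then this subgroup
contains every coprime commutator.

Conversely, suppose that $G$ has fewer than $2^{\aleph_0}$ coprime commutators. Take
$N$ as in Lemma \ref{allprimes}, and put $n=|G:N|$ and $K=\gamma_\infty(G)$. Sylow
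subgroups of $N$ for distinct primes commute elementwise, so $N$ is pronilpotent.

Fix a prime $p$ and write $N=P\times Q$, where $P$ is a pro-$p$ group and $Q$ is a
pro-$p'$ group. Both factors are normal in $G$. The subgroup $B=O^p(G)$ centralizes
$P$ by the choice of $N$, and contains $K$ because $G/B$ is a pro-$p$ group. Denote
images in $G/Q$ by bars. Since $\bar P=\bar N$, the subgroup $\bar B\cap\bar P$ is
central in $\bar B$ and has index dividing $n$. By Lemma \ref{schur}, the commutator
subgroup $\bar B'$ is finite of exponent dividing $n$. The abelian group
$\bar B/\bar B'$ is generated by $p'$-elements, so it is a pro-$p'$ group, and
therefore $\bar B\cap\bar P\le\bar B'$. As $P\cap Q=1$, it follows that $K\cap P$
embeds in $\bar B'$. Thus $K\cap P$ is finite, and it is trivial unless $p$ divides $n$.

The group $K\cap N$ is the Cartesian product of the subgroups $K\cap P$ over all primes
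$p$, so it is finite. Its index in $K$ is at most $n$. Hence $K$ is finite and $G$ is
finite-by-pronilpotent.
\end{proof}

\end{document}
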